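\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}\newcommand{\BB}{\mathcal B}
\newcommand{\RR}{\mathcal R}\newcommand{\Nm}{\mathbf N}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fv}{\mathfrak v}\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\boldsymbol\mu}\newcommand{\brho}{\boldsymbol\rho}
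\newcommand{\bv}{\mathbf v}\newcommand{\bu}{\mathbf u}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\vol}{Vol}\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Linear patterns of prime elements with distinct kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kai's Green--Tao--Ziegler theorem for a number field of degree $n$ requires each linear part to have rank $n$ on the kernel of every other. He asked whether distinct kernels suffice. We show that rank at least $n/2$ suffices, which answers the question for all quadratic fields. Over an arbitrary number field we answer it for almost all constant terms, ordered by norm. This gives an asymptotic formula for prime constellations of any shape in any number field, counted by norm.
\end{abstract}
\maketitle

\section{Introduction}

The Hardy--Littlewood conjecture predicts how often several affine-linear forms are prime at the same time. Green, Tao and Ziegler \cite{GT,GT2,GTZ} proved it when no two linear parts are proportional, and Kai \cite{Kai} carried their theorem over to number fields. There, two forms can be independent to different degrees, and \cite{Kai} treats the highest one.

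Let $K$ be a number field of degree $n$, with ring of integers $\OO$. Let $\Lambda$ be the von Mangoldt function on ideals and $\kappa$ the residue of $\zeta_K$ at $1$. Fix a non-zero fractional ideal $\fa$ with a $\Z$-basis, and put $\Lambda^\fa(x)=\Lambda(x\fa^{-1})$. A \emph{system} $\Psi$ is a list of $t\ge2$ affine-linear maps $\psi_i\colon\Z^d\to\fa$ whose linear parts $\dot\psi_i$ have finite cokernel. We write $\|\Psi\|_N\le L$ if the linear coefficients have size at most $L$ and the constant terms at most $LN$. Set
\[
\beta_p=\Big(\frac{p^n}{\varphi_K(p)}\Big)^t\,
\E_{y\in(\Z/p\Z)^d}\,1[\psi_i(y)\notin\fp\fa\text{ for all $i$ and all }\fp\mid p]
\]
and $\mathfrak S(\Psi)=\kappa^{-t}\prod_p\beta_p$. For a convex set $\Omega\subset[-N,N]^d$, the problem is to bound
\[
\mathcal E(\Psi,\Omega)=\sum_{y\in\Omega\cap\Z^d}\prod_{i=1}^t\Lambda^\fa(\psi_i(y))-\mathfrak S(\Psi)\vol(\Omega).
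\]
Its difficulty is measured by
\[
m(\Psi)=\min_{i\ne j}\ \rank\dot\psi_i(\ker\dot\psi_j)\in\{0,1,\dots,n\}.
\]
We have $m(\Psi)\ge1$ exactly when the kernels are distinct; the case $m(\Psi)=0$ contains the twin prime problem. The main theorem of \cite{Kai}, Theorem 12.1, is the case $m(\Psi)=n$. Remark 12.4 there asks about $m(\Psi)\ge1$.

\begin{theorem}[half rank suffices]\label{thm:A}
Let $A>1$, let $\|\Psi\|_N\le(\log N)^A$, and let $\Omega\subset[-N,N]^d$ be convex.
\begin{enumerate}
\item If $m(\Psi)>n/2$, then $\mathcal E(\Psi,\Omega)\ll_{K,\fa,t,d,A}N^d(\log N)^{-A}$.
\item If $m(\Psi)=n/2$, $\fa=\OO$ and the linear parts are fixed, then $\mathcal E(\Psi,\Omega)=o(N^d)$, uniformly in $\Omega$ and the constant terms.
\end{enumerate}
In particular, the asymptotic formula holds for every fixed $\OO$-valued system with distinct kernels when $K$ is a real or imaginary quadratic field.
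\end{theorem}

Our second theorem has no restriction on the field or on the positive value of $m(\Psi)$. Let $X=X(N)$ satisfy
\begin{equation}\label{eq:X}
X/N^n\to\infty,\qquad X\le N^n(\log N)^A
\end{equation}
for a fixed $A$, and put
\[
\RR=\{x\in\OO:\ \Nm(x)\le X,\ \ |\sigma(x)|\ge N\text{ for all }\sigma\colon K\hookrightarrow\mathbb C\}.
\]
Here $\Nm$ is the absolute norm. The second condition leaves only finitely many generators of each ideal.

\begin{theorem}[distinct kernels suffice almost everywhere]\label{thm:B}
Let $K$ be any number field and $\fa=\OO$. Fix linear parts with $m(\Psi)\ge1$ and assume \eqref{eq:X}. There is a set $\RR'\subset\RR$ with $|\RR'|=(1-o(1))|\RR|$ such that $\mathcal E(\Psi,\Omega)=o(N^d)$, uniformly for all convex $\Omega\subset[-N,N]^d$ and all constant terms $\psi_1(0),\dots,\psi_t(0)\in\RR'$.
\end{theorem}

A statement for almost all \emph{tuples} of constant terms would be much weaker. Theorem \ref{thm:B} allows the constant terms to be equal, as the application below requires. We do not settle Kai's question completely: for $1\le m(\Psi)<n/2$ and prescribed constant terms, such as $0$, it remains open.

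\subsection{Application to constellations}

Tao \cite{Tao} found prime constellations $x+rv_1,\dots,x+rv_t$, with $r$ a positive integer, of every shape in $\Z[i]$. Kai, Mimura, Munemasa, Seki and Yoshino \cite{KMMSY} did so in every number field, with a lower bound of the expected order for their number. These systems have $m(\Psi)=1$. Thus Theorem \ref{thm:A} counts them in any convex region when $K$ is quadratic. In general we obtain the following.

\begin{corollary}[number of constellations]\label{cor:C}
Let $K$ be any number field and let $v_1,\dots,v_t\in\OO$ be distinct. Under \eqref{eq:X},
\[
\sum_{x\in\RR}\ \sum_{r=1}^{N}\ \prod_{i=1}^t\Lambda(x+rv_i)=(\mathfrak S+o(1))\,|\RR|\,N,
\]
where $\mathfrak S>0$ is the constant attached to the system $(x,r)\mapsto x+rv_i$.
\end{corollary}

The ratio in \eqref{eq:X} may grow arbitrarily slowly, so $r$ can cover nearly its natural range $r\ll X^{1/n}$.

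The closest earlier method is that of Green and Sawhney \cite{GS}, who used concatenation theorems for Type II sums over imaginary quadratic fields. They also announced an asymptotic count of corners in the Gaussian primes. Achenjang and Woo \cite{AW} extended their theorem to one imaginary quadratic norm form together with several rational linear forms.

\subsection{Notation and conventions}

Put $\LL=\log N$. We write $U\lesssim V$ for $|U|\le\LL^{O(1)}V$. A quantity is \emph{negligible} if it is $O_A(\LL^{-A})$ for every $A$. Estimates are uniform once the exponents in their hypotheses are fixed. Dependence of an exponent on an auxiliary constant $C$ is shown by $\lesssim_C$.

Fix finitely many fractional ideals $\fc$, including $\OO$ and $\fa$, that represent all ideal classes. Give each a basis, and let $\fc[Y]$ be the lattice points of the cube $[-Y,Y]^n$. By the unit theorem, every product $\fb\fc$ equals some $b\fc'$ with $|\sigma(b)|\asymp\Nm(\fb)^{1/n}$ for all $\sigma$.

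For a real function $f$ on non-zero ideals, put $f^\fc(x)=f(x\fc^{-1})$ and $f^\fc(0)=0$. We omit the superscript $\OO$. Only scales $Y\le N^{O(1)}$ occur. An ideal comes from $\lesssim1$ points of $\fc[Y]$, so means over cubes are $\lesssim$ the corresponding means over ideals. All moments of the divisor function $\tau$ are $\lesssim1$.

We also use van der Corput's bound. If $D\in\Z[a_1,\dots,a_k]$ is non-zero, with bounded degree and coefficients $\lesssim1$, then for fixed $j$ and $1\le R\le N^{O(1)}$,
\begin{equation}\label{eq:vdc}
\sum_{|a|\le R,\ D(a)\ne0}\tau(D(a))^j\lesssim R^k.
\end{equation}
For the uniformity in $D$, we may assume that $R\ge\LL$ and that $D$ is primitive. Landreau's inequality \cite{La} bounds the summand by $O(\sum_{q\mid D(a),\,q\le R}\tau(q)^{O(1)})$. The zeros of $D$ modulo $p^e$ have density $\ll\min(p^{-1},p^{-ce})$, where $c>0$ depends only on $k$ and the degree. The resulting Euler product is $\lesssim1$.

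\section{Outline of proof, cut norms}

When $m(\Psi)<n$, the von Neumann argument of \cite{Kai} no longer leads to Gowers norms. It leads to norms that only see certain directions.

\begin{definition}[cut norm]
Let $\bmu=(\mu_1,\dots,\mu_s)$, with $s\ge2$, be finitely supported probability measures on a lattice. Let $h_j\sim\mu_j$ be independent and put $\Sigma h=h_1+\dots+h_s$. For a real function $f$ define
\[
[f]_{\bmu}(x)=\sup\ \E_h\, f(x+\Sigma h)\prod_{j=1}^sg_j(h),
\qquad \|f\|_{\bmu,R}=\sum_{x\in R}[f]_{\bmu}(x).
\]
The supremum is over functions $g_j$ with values in $[-1,1]$ such that $g_j$ does not depend on $h_j$.
\end{definition}

For a tuple $\bv$ of boundedly many vectors and $T\ge1$, the \emph{progression} $\mu(\bv,T)$ is the law of $\sum a_iv_i$, where the $a_i$ are independent uniform integers in $[-T,T]$. We call $T$ its length. We use five elementary facts.

\begin{itemize}
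\item[(C1)] $[f]_{\bmu}(x)\le\E|f(x+\Sigma h)|$, with equality if $f\ge0$. If the $h_j$ are functions of independent variables $\xi_j$, we may let $g_j$ depend on $(\xi_k)_{k\ne j}$ without changing the supremum. (Choose a random preimage of each value of each $h_j$.)
\item[(C2)] If $\mu_j\le C\mu_j'$ for all $j$, then $[f]_{\bmu}\le C^s[f]_{\bmu'}$. (Absorb the densities into the $g_j$.)
\item[(C3)] $[f]_{(\mu_j*\mu_j')_j}(x)\le\E_{h\sim\bmu}[f]_{\bmu'}(x+\Sigma h)$.
\item[(C4)] In an upper bound for $\|f\|_{\bmu,R}$, we may replace $\mu(\bv,T)$ by any probability measure $\mu'$ on the support of $\mu(\bv,O(T))$. This costs a constant factor and enlarges $R$ by the shifts involved. (Use $\mu(\bv,T)\ll\mu(\bv,O(T))*\mu'$.)
\item[(C5)] By Cauchy--Schwarz, $[f]_{\bmu}(x)^{2^s}\le\E_{h^0,h^1}\prod_{\omega\in\{0,1\}^s}f(x+h_\omega)$, where $h_\omega=\sum_jh_j^{\omega_j}$.
\end{itemize}

A \emph{$\bmu$-test function} is a convex combination of functions
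\[
G(z)=\E_h\prod_jg_j(z-\Sigma h,h),
\]
where $|g_j|\le1$ and $g_j(x,h)$ does not depend on $h_j$. Then $\|f\|_{\bmu,R}$ is the maximum of $\sum fG$ over the choices in which $g_1$ vanishes for $x\notin R$.

\begin{definition}[two kinds of uniformity]
Let $f$ be a function on ideals. Put $u_s(f;Y)=\max_\fc Y^{-n}\|f^\fc\|_{\bmu,\fc[Y]}$, where $\bmu$ consists of $s$ copies of the uniform measure on $\fc[Y]$.

We write $f\in\UU$ if $u_s(f;Y)$ is negligible for each fixed $s$, uniformly in $1\le Y\le N^{O(1)}$.

We write $f\in\BB_m$ if $N^{-n}\|f^\fa\|_{(\mu(\bv_j,T))_{j\le s},\fa[Y]}$ is negligible whenever $s$ is fixed, $N\lesssim T\lesssim N$, $Y\lesssim N$, and each $\bv_j$ consists of $m$ linearly independent vectors of size $\lesssim1$.
\end{definition}

By (C2) and (C3), $\UU\subset\BB_n$ and $\BB_1\subset\dots\subset\BB_n$. By (C1), errors whose absolute value has negligible mean do not affect these classes.

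\subsection{The Cram\'er model}

Call an ideal \emph{$Q$-rough} if it is coprime to every prime number $p<Q$. The Cram\'er model is $\Lambda_Q=c_Q1_{Q\text{-rough}}$, where $c_Q=\kappa^{-1}\prod_{p<Q}p^n/\varphi_K(p)\asymp\log Q$.

\begin{theorem}[{\cite[Corollary 9.2, Proposition 5.2]{Kai}}]\label{thm:Kai}
Suppose that $(\log Y)^{1/100}<\log Q<(\log Y)^{1/3}$.
\begin{enumerate}
\item $\|\Lambda^\fc-\Lambda_Q^\fc\|_{U^s(\fc[Y])}\ll_{s,A}(\log Y)^{-A}$ for all $s,A$.
\item If $m(\Psi)\ge1$, the linear coefficients are smaller than $\exp((\log Y)^{1/101})$, and $\Omega\subset[-Y,Y]^d$ is convex, then
\[
\sum_{y\in\Omega\cap\Z^d}\prod_i\Lambda_Q^\fa(\psi_i(y))=\kappa^{-t}\vol(\Omega)\prod_{p<Q}\beta_p+O\big(Y^de^{-\sqrt{\log Y}/5}\big).
\]
\end{enumerate}
\end{theorem}

The proof of (2) also shows that $\beta_p=1+O(p^{-2})$ once $p$ exceeds a bound polynomial in the linear coefficients. Trivially $\beta_p\le(1-1/p)^{-nt}$. Part (1) gives the same bound for $u_s(\Lambda-\Lambda_Q;Y)$: embed a cube of side $O(Y)$ in a finite group of comparable size and apply (C2) and (C5). From now on
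\[
Q=\exp(\LL^{1/50}),
\]
so the theorem applies whenever $\LL^{1/10}\ll\log Y\ll\LL$.

\subsection{Plan}

Concatenation (\S\ref{sec:conc}) says that a function with large cut norms in many directions has a large cut norm in their combined directions. We have two sources of directions. The first is a prime factor $b$ of the argument, which turns a subspace $V$ into $V/b$ (\S\ref{sec:II}). With the convolution formulas of \S\ref{sec:conv}, this upgrades Theorem \ref{thm:Kai}(1) from rank $n$ to rank $n/2$ (\S\ref{sec:close}) and proves Theorem \ref{thm:A} (\S\ref{sec:values}).

The second source is the invariance of $\Lambda$ under units. The set $\RR$ is almost invariant under each unit, so on $\RR$ a bad direction $v$ makes every direction $uv$ bad. The units always span a subspace of dimension at least $n/2$, which is just what the first argument can handle. This gives Theorem \ref{thm:B} (\S\ref{sec:units}).

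\section{Concatenation}\label{sec:conc}

Concatenation theorems originate with Tao and Ziegler \cite{TZ}. The following is a cut norm version of the quantitative results of Kuca \cite{Ku} and Kravitz--Kuca--Leng \cite{KKL}. We include a proof.

\begin{proposition}[concatenation]\label{prop:conc}
Let $s\ge2$, $\ell\ge1$ and $1\le T\le Y$. Let $(v_1,\dots,v_s)$ be a random tuple of elements of $\fc[Y/T]$. Suppose that $|f|\le1$ and
\[
\E\|f\|_{(\mu(v_j,T))_{j\le s},\fc[Y]}\ge\delta Y^n,\qquad 0<\delta\le1 .
\]
Then
\[
\E\|f\|_{(\mu(\bu_k,T))_{k\le s'},\fc[O(Y)]}\gg\delta^{O(1)}Y^n,
\]
where each random tuple $\bu_k$ consists of $\ell$ independent copies of one $v_{j(k)}$. The number $s'$, the indices $j(k)$ and all constants depend only on $s,\ell,n$. Different $\bu_k$ may be dependent.
\end{proposition}

\begin{proof}
All cut norms here are summed over cubes of side $O(Y)$. Let $\bmu$ be a random tuple of progressions of length $T$ with generators in $\fc[Y/T]$, and let $\bmu'$ be an independent copy. We claim that
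\begin{equation}\label{eq:step}
\E\|f\|_{\bmu,R}\ge\delta Y^n\quad\Longrightarrow\quad
\E\|f\|_{(\mu_2,\dots,\mu_s,\mu_1*\mu_1',\dots,\mu_1*\mu_s'),R'}\gg\delta^4Y^n .
\end{equation}

Take optimal $g_j(x,h)$ for $\bmu$. Put $\phi=g_2\cdots g_s$ and
\[
g(x,h)=1_R(x)\,\E_{h_1}f(x+\Sigma h)\phi(x,h).
\]
Let $G$ be the test function built from $g,g_2,\dots,g_s$. Then $\sum fG=\sum_x\E_hg^2$, which has expectation $\gg\delta^2Y^n$. By Cauchy--Schwarz, $\E\sum GG'\gg\delta^4Y^n$, where $G'$ belongs to $\bmu'$. Now
\[
\sum GG'=\sum_x\E_{h,h'}\,g(x+\Sigma h',h)\,\phi(x+\Sigma h',h)\,(g'\phi')(x+\Sigma h,h').
\]
For each $x$, fix the value of $h_1$ that maximizes the average. This does not affect the first factor. The other factors become a function $b(x,h_2,\dots,h_s,h')$. It is a product of $1$-bounded functions, each missing one of $h_2,\dots,h_s,h_1',\dots,h_s'$. Inserting the definition of $g$ gives
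\[
\sum GG'\le\sum_x\E_{h,h'}\,f(x+\Sigma h+\Sigma h')\,(1_R\phi)(x+\Sigma h',h)\,b .
\]

Replace the new variable $h_1$ by $l_0+l_1+\dots+l_s$, where $l_1,\dots,l_s\sim\mu_1$ and $l_0$ ranges over a progression $s+1$ times as long. This introduces a bounded density, which does not depend on $h_2$. For fixed $l_0$, every factor other than $f$ misses one of the variables $h_2,\dots,h_s,(l_1,h_1'),\dots,(l_s,h_s')$. By (C1) this proves \eqref{eq:step}.

Apply \eqref{eq:step} repeatedly, always taking for $\mu_1$ a progression with the fewest generators. It is replaced by progressions with more generators, and the generators within each progression come from independent copies of $(v_1,\dots,v_s)$. After boundedly many steps each progression has at least $s\ell$ generators. Keep $\ell$ of them with the same index $j$ and remove the rest by (C3).
\end{proof}

\section{Convolutions of the Cram\'er model}\label{sec:conv}

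A \emph{weight} is a function $w\colon\R\to\R$ that vanishes on $(-\infty,\LL^{1/10}]$ and has $\|w\|:=\sup|w|+\operatorname{Lip}(w)\lesssim1$. Put $w^a(u)=w(u-a)$ and
\[
M(w)=\Lambda_Q\cdot w(\log\Nm),\qquad \Pi(w)=1_{\rm prime}\cdot w(\log\Nm).
\]
We call $M(w)$ a \emph{model}. For finitely supported $\lambda$, let $\widehat\lambda$ be the measure on $\R$ that places mass $\lambda(\fd)/\Nm(\fd)$ at $\log\Nm(\fd)$ for each $\fd$. We will show that Dirichlet convolutions of functions $\Pi(w)$ are models modulo $\UU$.

\subsection{Localization}\label{sec:loc}

Consider one of the cut norms defining $\UU$ at a scale $Y\ge Q$, or one defining $\BB_m$, with $Y=N$. Let $\eta=\LL^{-C}$. By (C4) we may shorten the progressions until they lie in $\fc[\eta Y]$. Conversely, by (C2) the shortened norms are $\lesssim_C$ the original ones.

Tile the range of $x$ by cubes of side $\eta Y$. Discard the tiles within $O(\eta^{1/2}Y)$ of a subspace $\sigma(x)=0$; their proportion is $\lesssim\eta^{1/2}$. On each remaining tile and its shifts, $\log\Nm$ varies by $O(\eta^{1/2})$. Thus, for functions that are $\lesssim\tau^{O(1)}$, we may treat $\log\Nm$ inside a weight as constant on each tile. The normalized error is $\lesssim\eta^{1/4}$, with an exponent independent of $C$.

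In particular, multiplication by $w(\log\Nm)$ preserves negligibility of these norms. Proper prime powers are negligible at the scales where a weight is non-zero. So Theorem \ref{thm:Kai}(1) gives
\begin{equation}\label{eq:Pi}
\Pi(w)\equiv M(\widetilde w)\pmod\UU,\qquad \widetilde w(u)=w(u)/u .
\end{equation}

\subsection{Convolution formulas}

\begin{lemma}[convolution preserves $\UU$]\label{lem:ideal}
For all $\lambda$ and $f$,
\[
u_s(\lambda*f;Y)\ll\sum_{\Nm(\fb)\ll Y^n}\frac{|\lambda(\fb)|}{\Nm(\fb)}\cdot\sup_{1\le Y'\ll Y}u_s(f;Y').
\]
\end{lemma}

\begin{proof}
We may take $\lambda=1_{\{\fb\}}$. Write $\fb\fc=b\fc'$. Then $(\lambda*f)^\fc$ is supported on $b\fc'$ and takes the value $f^{\fc'}(x)$ at $bx$. It vanishes at all relevant points unless $\Nm(\fb)\ll Y^n$. In that case take $Y'\ge1$ with $Y'\asymp Y\Nm(\fb)^{-1/n}$, and use (C4) to pass to the uniform measure on $b\cdot\fc'[Y']$. Only base points in $b\cdot\fc'[O(Y')]$ then contribute, and (C2) finishes the proof.
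\end{proof}

\begin{lemma}[short convolutions]\label{lem:short}
Let $\LL^{1/20}\le\Delta\le\LL^{1/2}$. Let $\lambda\lesssim1$ be supported on $Q$-rough ideals of norm at most $e^\Delta$. If the weight $w$ vanishes up to $\Delta\LL^{1/20}$, then
\[
\lambda*M(w)-M(\widehat\lambda*w)\in\UU\cap\BB_1 .
\]
\end{lemma}

\begin{proof}
The value of the difference at $\fn$ is
\[
\Lambda_Q(\fn)\sum_\fd\lambda(\fd)\,w\big(\log\Nm(\fn)-\log\Nm(\fd)\big)\Big(1_{\fd\mid\fn}-\frac1{\Nm(\fd)}\Big).
\]
Only scales with $\log Y\gg\Delta\LL^{1/20}$ matter. Expand $\Lambda_Q$ by M\"obius inversion and let $\Lambda^*$ be the part with divisors of norm at most $e^\Delta$. By Rankin's trick, replacing $\Lambda_Q$ by $\Lambda^*$ causes a mean error $\lesssim e^{-\Delta/\log Q}$, which is negligible.

By \S\ref{sec:loc} it remains to treat $\Lambda^*g$ on one tile, where
\[
g=\sum_\fd\lambda'(\fd)\big(1_{\fd\fc}-\Nm(\fd)^{-1}\big)
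\]
and $\lambda'$ satisfies the same hypotheses as $\lambda$. By (C5) we must bound the mean of $\prod_\omega(\Lambda^*g)(x+h_\omega)$. This expands into $e^{O(\Delta)}$ terms of period $e^{O(\Delta)}$. With negligible error we may therefore take $x$ Haar-random in the profinite completion of $\fc$. The $\Lambda^*$-factors are then independent of the $g$-factors.

Both functions are $\lesssim\tau^*$, the number of divisors of norm at most $e^\Delta$, and all moments of $\tau^*$ are $\lesssim1$. The $h_\omega$ are distinct outside an event of negligible probability. So it suffices to show that $\E_x\prod_\omega g(x+h_\omega)$ is negligible for distinct $h_\omega$.

Expand this over tuples $(\fd_\omega)$. Pairwise coprime tuples contribute $0$. For the others, multiply out and write $\Nm(\fd_\omega)^{-1}$ as the probability that a new independent Haar-random point lies in $\fd_\omega\fc$. Their total is then $\lesssim$ a bounded sum of expressions $\E\,1_{\mathcal A}\prod_\omega\tau^*(z_\omega)$. Here each $z_\omega$ is either $x+h_\omega$ or a new point, and $\mathcal A$ is the event that two of them share a $Q$-rough prime factor. Each $h_\omega-h_{\omega'}$ has $O(\LL)$ prime factors, so $\mathcal A$ has probability $O(\LL/Q)$. Cauchy--Schwarz completes the proof.
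\end{proof}

One choice of $\lambda$ acts almost as a translation. Put $\xi=2n\log Q$ and $\eta=\LL^{-C}$. Let $\theta$ be the multiple of the indicator of the primes with $\log\Nm(\fp)\in[\xi,\xi+\eta]$ for which $\widehat\theta$ has mass $1$. The prime ideal theorem with its classical error term gives $\theta\lesssim_C1$. For every weight $w$,
\begin{equation}\label{eq:theta}
\theta*M(w)\equiv M(\widehat\theta*w)\pmod{\UU\cap\BB_1},\qquad|\widehat\theta*w-w^\xi|\le\eta\|w\| .
\end{equation}

\begin{lemma}[long convolutions]\label{lem:long}
Let $0\le\chi\le1$ be a weight supported in $[a,b]$, where $\LL^{1/5}\le a\le b\ll\LL$. There is a positive measure $\gamma$ on $[0,O(\LL)]$, of mass $\ll\log(b/a)+1/a$, such that
\[
\Pi(\chi)*M(w)\equiv M(\gamma*w)\pmod\UU
\]
for all weights $w$ vanishing up to $\frac12\LL^{1/5}$.
\end{lemma}

\begin{proof}
By \eqref{eq:Pi} and Lemma \ref{lem:ideal} we may replace $\Pi(\chi)$ by $M(\widetilde\chi)$. Split $\widetilde\chi$ into weights $v$ supported in intervals $[k-1,k+1]$, $k\in\Z$, with $0\le v\ll1/k$. For each piece choose $j\ge0$ so that $v^{-j\xi}$ is supported in $[\LL^{1/10},2\LL^{1/10}]$.

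Put $f_i=M(v^{-i\xi})*M(w^{i\xi})$. For $i<j$, compare both $f_i$ and $f_{i+1}$ with
\[
M(v^{-(i+1)\xi})*\theta*M(w^{i\xi}).
\]
By \eqref{eq:theta} and Lemma \ref{lem:ideal}, $u_s(f_i-f_{i+1};Y)\lesssim\eta$. Since $j\ll\LL$ and $C$ is arbitrary, $f_0\equiv f_j\pmod\UU$.

Lemma \ref{lem:short} applies to $f_j$ with $\lambda=M(v^{-j\xi})$ and gives $f_j\equiv M(\widehat\lambda*w^{j\xi})$. The upper bound sieve gives $\sum_{\Nm(\fn)\le y}\Lambda_Q(\fn)\ll y$ for $\log y\ge\LL^{1/10}$, so $\widehat\lambda$ has mass $\ll1/k$. Translate $\widehat\lambda$ by $j\xi$ and sum over the pieces to obtain $\gamma$.
\end{proof}

\begin{corollary}\label{cor:powers}
Let $f$ be a convolution of $k\ge1$ functions $\Pi(\chi)$, with each $\chi$ as in Lemma \ref{lem:long} and $\|\chi\|\ll1$. There is a function $w$, vanishing up to $\LL^{1/5}$, such that
\[
\|w\|\le(C\log\LL)^k,\qquad u_s(f-M(w);Y)\le(C\log\LL)^k\,\delta_N .
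\]
Here $C$ is a constant and $\delta_N$ is negligible, both independent of $k$.
\end{corollary}

\begin{proof}
Use \eqref{eq:Pi} for one factor and absorb the others one at a time by Lemma \ref{lem:long}, whose error is homogeneous in $w$. Each of the $k$ errors is convolved with the remaining factors, and one application of Lemma \ref{lem:ideal} bounds the result. Both the mass of $\gamma$ and $\sum_\fp\Pi(\chi)(\fp)/\Nm(\fp)$ are $O(\log\LL)$.
\end{proof}

\section{Type II case}\label{sec:II}

Throughout this section $n/2\le m<n$.

\begin{proposition}[Type II estimate]\label{prop:II}
Fix $\eps>0$. Let $\alpha\in\UU$ with $\alpha\lesssim1$. Let $\lambda\lesssim1$ be supported on primes with $Q\le\Nm(\fp)\le N^{m-\eps}$. Then $\lambda*\alpha\in\BB_m$.
\end{proposition}

\subsection{Short multiples of a prime}

Let $v_1,\dots,v_m\in\fa$ be independent and of size $\lesssim1$, and put $y(a)=\sum a_iv_i$. Let
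\[
Q\le B^n\le N^m,\qquad R=B^{n/m},\qquad S=R/B .
\]
For each prime with $B^n/2<\Nm(\fp)\le B^n$, the pigeonhole principle gives a non-zero $a_\fp\in\Z^m\cap[-R,R]^m$ with $y(a_\fp)\in\fp\fa$. Put $\fv_\fp=y(a_\fp)(\fp\fa)^{-1}$.

\begin{lemma}[the cofactors are spread out]\label{lem:spread}
For every $C$, after discarding $O(B^n\LL^{-C})$ primes, the fibres of $\fp\mapsto\fv_\fp$ have size $\lesssim_CB^n/S^n$.
\end{lemma}

\begin{proof}
Suppose first that all $v_i/v_1$ lie in a proper subfield. Then that subfield has index $2$, $m=n/2$ and $S=B$. Discard the $O(B^{n/2})$ primes equal to their conjugate $\bar\fp$ over it. The ideal $v_1\fa^{-1}$ has norm $\lesssim1$, so it is coprime to $\fp\bar\fp$. Since $y(a_\fp)/v_1$ is fixed by conjugation, $\bar\fp\mid\fv_\fp$. Hence the fibres have size $O(\LL)$.

Otherwise, consider the integer polynomial $\Phi(a)=N_{K/\Q}(y(a))/\Nm(\fa)$. It has degree $n$ in $a_1$, with constant leading coefficient $q\lesssim1$. Since $K$ has finitely many subfields, $y(a)/v_1$ generates $K$ for some $a$. So the resultant $D(a_2,\dots,a_m)$ of $\Phi$ and $\partial_1\Phi$ in $a_1$ is not identically zero.

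Let $Z$ be a large power of $\LL$; the exponents in $\lesssim$ below do not depend on it. We discard $\fp$ unless
\begin{equation}\label{eq:good}
|\Phi(a_\fp)|\ge R^n/Z,\qquad\gcd(\Phi(a_\fp),\partial_1\Phi(a_\fp))\le Z .
\end{equation}
If the first condition fails, $a_1$ is within $RZ^{-1/n}$ of a root of $\Phi$. If the second fails and $D\ne0$, then $\Phi$ is divisible by a divisor $g>Z$ of $D$. By Lagrange interpolation, any $n+1$ distinct integer roots $b_i$ of $\Phi(\,\cdot\,,a_2,\dots,a_m)$ modulo $g$ satisfy $g\mid q\prod_{i<j}(b_i-b_j)$. So there are $\lesssim RZ^{-1/n^2}$ roots in $[-R,R]$. By \eqref{eq:vdc}, and as $D=0$ for only $O(R^{m-1})$ vectors $a$, condition \eqref{eq:good} fails for $\lesssim R^mZ^{-1/n^2}$ vectors. Each accounts for $O(\LL)$ primes. Since $R^m=B^n$, this is acceptable.

For a remaining $\fp$ put $y=y(a_\fp)$, $\fv=\fv_\fp$ and $\Gamma_\fv=\{a\in\Z^m:y(a)\in\fv\fa\}$. Let $e$ be the order of $v_1$ in $\fa/\fv\fa$. Then $e\Nm(\fp)v_1/y\in\OO$. Its trace is $e\Nm(\fp)\,\partial_1\Phi(a_\fp)/\Phi(a_\fp)$, which must be an integer. Hence
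\[
[\Z^m:\Gamma_\fv]\ge e\ge\frac{|\Phi(a_\fp)|}{Z\Nm(\fp)}\ge\frac{S^n}{Z^2}.
\]
Put $r=S^{n/m}$; then $r\le R$ because $m\ge n/2$. The successive minima $r_1\le\dots\le r_m$ of $\Gamma_\fv$ satisfy $r_m\gg r/Z^2$. Given $\fv$, the prime $\fp$ is determined by $a_\fp\in\Gamma_\fv$, so the fibre has size $\ll\prod_i(1+R/r_i)$.

If $r_1\ge r/Z^3$, this is $\ll Z^{3m}B^n/S^n$, as required. Now let $1\le x\le r/Z^3$. By \eqref{eq:vdc}, the number of $\fv$ with $r_1\in[x,2x]$ is at most
\[
\sum_{0<|a|\le2x}\tau(\Phi(a))^n\lesssim x^m .
\]
Their fibres contain $\lesssim x^m(R/x)^{m-1}Z^2R/r\le R^m/Z$ primes in total. Discard these for all dyadic $x$.
\end{proof}

\subsection{Random progressions}

\begin{lemma}\label{lem:random}
Fix $C_0\ge1$. There is $\ell$ with the following property. Let $1\le S\le T^{C_0}$ and $Z\ge1$, and let $\bu$ consist of $\ell$ independent uniform elements of $\fc[S]$. With probability $1-O(Z^{-1/n}+S^{-1})$, all point masses of $\mu(\bu,T)$ are $\ll Z^{n+1}(ST)^{-n}$.
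\end{lemma}

\begin{proof}
Put $T'=\min(S,T)$. Take an integer $k\ge n(C_0+1)+2$ and $\ell=2k+n$. Let $0\ne d\in\Z^k$ with $|d|\ll T'$, and let $d^*$ be its primitive part. The lattice $d^\perp$ has covolume $|d^*|$ and successive minima $O(S)$. So a uniform integer point of $[-S,S]^k$ lies in it with probability $O(1/(S|d^*|))$. Counting collisions one coordinate at a time gives
\[
\E\|\mu((u_1,\dots,u_k),T')\|_2^2\ll T'^{-k}\Big(1+S^{-n}\sum_{0<|d|\ll T'}|d^*|^{-n}\Big)\ll(ST')^{-n}.
\]
By Markov and Cauchy--Schwarz, with probability $1-O(1/Z)$ the progression of length $T'$ on the first $2k$ vectors has point masses at most $Z(ST')^{-n}$. It is supported in a cube of side $O(ST')$.

With probability $1-O(Z^{-1/n}+S^{-1})$, each of the last $n$ vectors is at distance at least $SZ^{-1/n}$ from the span of the earlier ones among them. Their determinant then has size at least $S^n/Z$. So their progression of length $T$ gives mass $O((ZT'/T)^n)$ to any cube of side $O(ST')$. Convolving the two progressions gives the stated bound. Lengthening the first from $T'$ to $T$ costs a constant factor, as in (C4).
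\end{proof}

\subsection{End of proof}

\begin{proof}[Proof of Proposition \ref{prop:II}]
We may assume that $|\alpha|\le1$ and, by (C2) and (C4), that the progressions have length $N$. If the assertion fails, then along a sequence of $N$ the cut norm is $\gtrsim N^n$. Apply the triangle inequality in $\fp$. Restrict to one range $B^n/2<\Nm(\fp)\le B^n\le N^{m-\eps}$ and one ideal class, so that $\fp\fa=b_\fp\fc$.

For each tuple $\bv_j$, form the element $y(a_\fp)$ above and put $v_{j,\fp}=y(a_\fp)/b_\fp\in\fc$. It has size $\lesssim S$ and determines $\fv_\fp$. Put $T=N/R\ge N^{\eps/m}$. By (C4) we may replace $\mu(\bv_j,N)$ by $\mu(b_\fp v_{j,\fp},T)$. Only base points in $b_\fp\fc$ then contribute. Hence
\[
\sum_\fp\|\alpha^\fc\|_{(\mu(v_{j,\fp},T))_j,\fc[Y]}\gtrsim B^nY^n,\qquad Y=\LL^{O(1)}ST .
\]
Each term is $O(Y^n)$. So we may discard the primes in Lemma \ref{lem:spread} for every $j$, and $\gtrsim B^n$ primes remain. Choose $\fp$ uniformly among them. Then each value of $v_{j,\fp}$ has probability $\lesssim S^{-n}$.

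Proposition \ref{prop:conc}, with $\ell$ from Lemma \ref{lem:random}, gives
\[
\E\|\alpha^\fc\|_{(\mu(\bu_k,T))_k,\fc[O(Y)]}\gtrsim Y^n .
\]
The law of each $\bu_k$ is $\lesssim$ the uniform law on $\fc[Y/T]^\ell$. Also $1/S$ is negligible, since $m<n$. Apply Lemma \ref{lem:random} with $Z$ a sufficiently large power of $\LL$. We find an outcome for which the cut norm is $\gtrsim Y^n$ and every $\mu(\bu_k,T)$ has point masses $\lesssim Y^{-n}$. By (C2), $u_{s'}(\alpha;O(Y))\gtrsim1$. This contradicts $\alpha\in\UU$.
\end{proof}

\section{The von Mangoldt function is close to its model in half rank}\label{sec:close}

Our decomposition is a relative of the identities of Linnik and Ramar\'e. As in \cite{DFI,GS}, products of two primes of nearly equal size are set aside at the endpoint.

\begin{theorem}\label{thm:close}
If $n/2<m\le n$, then $\Lambda-\Lambda_Q\in\BB_m$. If $m=n/2$, then for each fixed $0<\eps<1/10$ there are functions $E,E'\ge0$ with
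\[
E'\ll\eps\Lambda_Q,\qquad E-E'\in\BB_n,\qquad\Lambda-\Lambda_Q+E-E'\in\BB_m .
\]
The first implied constant is independent of $\eps$, for $N$ large in terms of $\eps$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:Kai}(1) we may assume $m<n$. Only ideals of norm in $[N^{n-\eps},N^{n+\eps}]$ matter for membership in $\BB_m$, and identities below are meant on this range.

Take a weight $0\le\chi\le1$ supported in $[\LL^{1/5},(n+\eps)\LL+1]$ and equal to $1$ on $[\LL^{1/5}+1,(n+\eps)\LL]$. Write $\chi=\chi_1+\chi_2$ with $\chi_i\ge0$ and $\|\chi_i\|\ll1$. Here $\chi_1$ vanishes above $(m-\eps)\LL$ and $\chi_2$ vanishes below $(m-\eps)\LL-1$. Put $\Pi_i=\Pi(\chi_i)$ and
\[
\varrho=\sum_{k\ge0}\frac{\Pi(\chi)^{*k}}{k!},\qquad
\alpha=\sum_{i+j\ge1}\frac{\Pi_1^{*i}*\Pi_2^{*j}}{(i+1)!\,j!}.
\]
Then $0\le\alpha\le\varrho\le1$ on all ideals. Separating the terms of $\varrho$ that contain $\Pi_1$ gives
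\begin{equation}\label{eq:dec}
1_{\rm prime}+\tfrac12\Pi_2*\Pi_2=\varrho-\Pi_1*\alpha ,
\end{equation}
because $\Pi_1$ and $\Pi_2^{*k}$ for $k\ge3$ vanish on our range. We show that both terms on the right are models modulo $\BB_m$.

\emph{The term $\varrho$.} Away from ideals divisible by the square of a $Q$-rough prime, $\varrho=c_Q^{-1}\lambda*\Lambda_Q$. Here $\lambda(\fd)=\prod_{\fp\mid\fd}(\chi(\log\Nm(\fp))-1)$, supported on square-free $Q$-rough $\fd$ whose prime factors have $\log\Nm(\fp)\le\LL^{1/5}+1$. By Rankin's trick the terms with $\log\Nm(\fd)>\LL^{1/2}$ have negligible mean. Lemma \ref{lem:short} applies to the rest, with a weight equal to $0$ below $\LL/3$ and to $1$ above $\LL/2$.

\emph{The term $\Pi_1*\alpha$.} Summing Corollary \ref{cor:powers} gives $\alpha\equiv M(w)\pmod\UU$, for a weight $w$ vanishing up to $\LL^{1/5}$. Proposition \ref{prop:II} then gives $\Pi_1*\alpha\equiv\Pi_1*M(w)\pmod{\BB_m}$. Let $\gamma$ be the measure attached to $\chi_1$ by Lemma \ref{lem:long}, and put $v=w^{-\xi}$. Modulo $\BB_m$,
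\[
\Pi_1*M(\widehat\theta*v)\equiv\Pi_1*\theta*M(v)\equiv\theta*M(\gamma*v)\equiv M(\widehat\theta*\gamma*v).
\]
The first step is \eqref{eq:theta} and Proposition \ref{prop:II} with $\lambda=\Pi_1$. The second is Lemma \ref{lem:long} and Proposition \ref{prop:II} with $\lambda=\theta$. The third is \eqref{eq:theta}. The two ends differ pointwise from $\Pi_1*M(w)$ and $M(\gamma*w)$ by $\lesssim\eta$. Since $\eta$ is an arbitrary negative power of $\LL$, we get $\Pi_1*\alpha\equiv M(\gamma*w)$.

\emph{Products of two primes.} If $m>n/2$, then $\Pi_2*\Pi_2$ vanishes on our range, and we put $E=E'=0$. If $m=n/2$, we may replace $\chi_2$ in this convolution by a truncation $\chi_3$ supported below $(m+3\eps)\LL$. By \eqref{eq:Pi} and Lemmas \ref{lem:ideal} and \ref{lem:long}, $\Pi(\chi_3)^{*2}\equiv M(w_3)\pmod\UU$ with $0\le w_3\ll\eps/\LL$. Put
\[
E=\tfrac12\log\Nm\cdot\Pi(\chi_3)^{*2},\qquad E'=\tfrac12\log\Nm\cdot M(w_3).
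\]
These have the first two required properties.

\emph{Identifying the model.} Multiply \eqref{eq:dec} by $\log\Nm$, as \S\ref{sec:loc} permits. We find that $\Lambda-\Lambda_Q+E-E'\equiv M(w_4)\pmod{\BB_m}$ for some weight $w_4$. The left side lies in $\BB_n$. Hence so does $M(w_4)$, and by \S\ref{sec:loc} so does $M(w_4\cdot w_4)$. The latter is non-negative, so it has negligible mean by (C1). By Cauchy--Schwarz, $|M(w_4)|$ has negligible mean too. Thus $M(w_4)\in\BB_m$.
\end{proof}

\section{Simultaneous prime values}\label{sec:values}

It is convenient to put $\dot\psi_0=0$, so that $\ker\dot\psi_0=\Z^d$.

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
We replace $\Lambda$ by $\Lambda_Q$ in one factor at a time. The $i$th error is $\sum_{y\in\Omega}\prod_jf_j(\psi_j(y))$, where $f_i=\Lambda^\fa-\Lambda_Q^\fa$ and all $f_j\lesssim1$. For $j\in\{0,\dots,t\}\setminus\{i\}$, Cramer's rule gives a tuple $\bk_j$ of $m(\Psi)$ vectors in $\ker\dot\psi_j$, of size $\lesssim1$, with independent images under $\dot\psi_i$.

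Shift $y$ by $\sum_jk_j$, where $k_j\sim\mu(\bk_j,\LL^{-C}N)$. As $\Omega$ is convex, this changes the sum by $\lesssim\LL^{-C}N^d$. The $j$th factor does not depend on $k_j$. By (C1), the shifted sum is $\lesssim\sum_y[f_i]_{\bmu}(\psi_i(y))$, where $\mu_j$ is the law of $\dot\psi_i(k_j)$. The fibres of $\psi_i$ in $\Omega$ have size $O(N^{d-n})$. By Theorem \ref{thm:close} the error is $N^d$ times a negligible quantity. Theorem \ref{thm:Kai}(2) and the estimates for $\beta_p$ give the main term.
\end{proof}

\subsection{A pseudorandom majorant}

The remaining results save only $o(1)$, so we cannot lose powers of $\LL$. From now on $\fa=\OO$, the linear parts are fixed, and all elements have size $\lesssim N$.

Let $W\le\LL^{1/2}$ be the product of the primes up to $\frac1{10}\log\LL$. Put
\[
c_W=\frac{W^n}{\kappa\varphi_K(W)},\qquad\Lambda^\flat=c_W1_{\text{coprime to }W},\qquad Y=N/W,\qquad T=N\LL^{-t-1}.
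\]
Let $\Lambda'$ be the restriction of $\Lambda$ to prime ideals of norm above $N^{1/2}$. The difference $\Lambda-\Lambda'$ has negligible mean, so we work with $\Lambda'$. Put $F=\Lambda'/c_W-1$. For $c$ coprime to $W$ and any $f$, write $f_c(x)=f(c+Wx)$.

Fix $k$. The Goldston--Y{\i}ld{\i}r{\i}m type formula \cite[Theorem 6.2]{KMMSY}, at level $N^{1/(8k+2)}$, gives a function $\nu\ge0$ with $\Lambda'\le C_kc_W\nu$ for a constant $C_k\ge1$, and with
\begin{equation}\label{eq:LF}
\E_{y\in I}\prod_i\nu_{c_i}(\phi_i(y))=1+o(1).
\end{equation}
This holds for any fixed family of at most $k$ linear maps $\phi_i$ into $\OO$ with finite cokernels and distinct kernels. It is uniform in the $c_i$ coprime to $W$ and in boxes $I$ with sides $N\LL^{O(1)}$, where the exponent may be negative. By Theorem \ref{thm:Kai}(2), $\Lambda_Q/c_W$ also satisfies \eqref{eq:LF}.

Call $\bmu$ \emph{admissible} if it consists of progressions, each with fixed generators not all zero, and with lengths $T'$ satisfying $N\lesssim T'\le Y$. Let $R=\OO[CY]$ for a fixed $C$. If $\bmu$ is admissible with $s$ members and $2^s\le k$, then (C5) and \eqref{eq:LF} give
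\begin{equation}\label{eq:nu}
\|\nu_c-1\|_{\bmu,R}=o(|R|).
\end{equation}
The same holds for $\Lambda_Q/c_W$, for every fixed $s$.

\begin{lemma}\label{lem:half}
If $\bmu$ is admissible and the generators of each member have rank at least $n/2$, then $\|F_c\|_{\bmu,R}=o(|R|)$, uniformly in $c$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:close} with the generators multiplied by $W$, and \eqref{eq:nu} for $\Lambda_Q/c_W$. By (C1), it remains to bound the sums of $E_c$ and $E'_c$ over a cube $\OO[O(Y)]$. For $E'_c$ such a sum is $\ll\eps c_W|R|$. Since $E\ge0$, the sum of $E_c$ is at most a cut norm of rank $n$ on a larger cube. As $E-E'\in\BB_n$, it obeys the same bound. Let $\eps\to0$.
\end{proof}

\subsection{Counting}

We use the counting lemma of Conlon, Fox and Zhao \cite[Theorem 2.17]{CFZ}. Let $H$ be a fixed uniform hypergraph, with a finite set $V_j$ for each vertex $j$. For $e\in H$, let $0\le g_e\le\nu_e$ and $0\le\tilde g_e\le1$ be functions on $\prod_{j\in e}V_j$. Suppose that every subproduct of $\prod_e\prod_{\omega\in\{0,1\}^e}\nu_e((x_j^{\omega_j})_{j\in e})$ has mean $1+o(1)$. Suppose also that each $g_e-\tilde g_e$ has correlation $o(1)$ with all products of $1$-bounded functions that each miss a variable. Then $\E\prod_eg_e=\E\prod_e\tilde g_e+o(1)$.

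For a list $\bv=(\bv_j)_j$ of tuples and $x$ coprime to $W$, put
\[
e_\bv(x)=\min\big(1,\ [F]_{(\mu(W\bv_j,T))_j}(x)\big).
\]
Let $\bk_j$ now be a basis of $\ker\dot\psi_j$ for $0\le j\le t$, and put $\bv(i)=(\dot\psi_i\bk_j)_{j\ne i}$. Fix $C$ with $\dot\psi_i([-2N,2N]^d\cap\Z^d)\subset\OO[CN]$ for all $i$.

\begin{proposition}\label{prop:count}
Suppose that $m(\Psi)\ge1$ and that, for $1\le i\le t$,
\begin{equation}\label{eq:hyp}
\sum_{x\in\psi_i(0)+\OO[CN]}\Lambda^\flat(x)\,e_{\bv(i)}(x)=o(N^n).
\end{equation}
Then $\mathcal E(\Psi,\Omega)=o(N^d)$, uniformly given the rate in \eqref{eq:hyp}.
\end{proposition}

\begin{proof}
Put $\pi(y)=\prod_i\Lambda^\flat(\psi_i(y))$. This function has period $W$ and mean $\kappa^{-t}\prod_{p\mid W}\beta_p=\mathfrak S(\Psi)+o(1)=O(1)$. Let $k_j\sim\mu(\bk_j,T)$ for $0\le j\le t$. Shifting $y$ by $W\Sigma k$ changes the sum over $\Omega$ by $O(\LL^tWTN^{d-1})=o(N^d)$. So that sum is
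\[
\sum_{y\in\Omega}\pi(y)I(y)+o(N^d),\qquad I(y)=\E_k\prod_{i=1}^t(1+F)(\psi_i(y+W\Sigma k)).
\]
Use a majorant valid for $t2^{t+1}$ forms, with constant $C'$. Applying \eqref{eq:LF} in each residue class of $y$ gives $\sum\pi I^2\ll N^d$. It therefore suffices to show that $I(y)=1+o(1)$ outside a set of $\pi$-mass $o(N^d)$.

The $i$th factor in $I(y)$ does not depend on $k_i$. Apply the counting lemma to the edges $\{0,\dots,t\}\setminus\{i\}$, with $g_e=(1+F)/C'$ and $\tilde g_e=1/C'$. The means in its hypothesis on $\nu$ are functions of $y$. Their first and second moments, in each residue class where $\pi\ne0$, are $1+o(1)$ by \eqref{eq:LF}. Indeed the forms involved are $\dot\psi_i(y+\sum_{j\ne i}k_j^{\omega_j})$, and $m(\Psi)\ge1$ makes their kernels distinct. So this hypothesis holds outside an acceptable set.

For the other hypothesis it is enough that $\sum_y\pi(y)e_{\bv(i)}(\psi_i(y))=o(N^d)$. Shift $y$ by $k_i$, which does not change $\psi_i(y)$. By Cauchy--Schwarz, the square of this sum is at most
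\[
\sum_y(\Lambda^\flat e_{\bv(i)})(\psi_i(y))\cdot
\sum_y\Lambda^\flat(\psi_i(y))\Big(\E_{k_i}\prod_{j\ne0,i}\Lambda^\flat(\psi_j(y+k_i))\Big)^2,
\]
with $y\in[-2N,2N]^d$. The first factor is $o(N^d)$ by \eqref{eq:hyp}. The second is $O(N^d)$, since its mean is a truncated singular series for a system with distinct kernels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Every tuple in $\bv(i)$ has rank at least $n/2$. Lemma \ref{lem:half}, summed over residue classes modulo $W$, gives \eqref{eq:hyp}.
\end{proof}

\section{Averaging over units}\label{sec:units}

\subsection{Most unit multiples of a direction are good}

\begin{lemma}\label{lem:units}
There are a subfield $K_0\subset K$ of degree $m_0\ge n/2$ and units $u_1,u_2,\dots$ of $K_0$ such that any $m_0$ of them with distinct indices are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
Take the identity component of the Zariski closure of $\OO^\times$ in $\operatorname{Res}_{K/\Q}\mathbb G_m$. The units in it form a subgroup $U$ of finite index in $\OO^\times$. Its $\Q$-span $K_0$ is a field. By the unit theorem, $K_0$ has as many archimedean places as $K$, so $m_0\ge n/2$. The Zariski closure of $U$ is irreducible. Hence no finite union of proper subspaces of $K_0$ contains $U$, and we can choose the $u_i$ successively.
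\end{proof}

\begin{proposition}\label{prop:units}
Fix $\bv=(\bv_1,\dots,\bv_s)$, where each $\bv_j$ contains a non-zero vector $v_j$. For every $\eps\in(0,1)$ there is $J$ such that, for large $N$ and all $c$ coprime to $W$,
\[
\E_{i\le J}\ \E_{x\in\OO[Y]}\ e_{u_i\bv}(c+Wx)\ll\eps^{1/2}.
\]
The implied constant does not depend on $\eps$.
\end{proposition}

The proof uses duality and polynomial approximation, as in Gowers's treatment of transference \cite{Go}. The majorant must be chosen independently of $J$. This is possible because at most two of the directions $u_i\bv$ occur together.

\begin{proof}
Put $\bmu_i=(\mu(u_iv_j,T))_j$ and $R=\OO[3Y]$. By (C3) it suffices to bound
\[
\E_{i\le J}\|F_c\|_{\bmu_i,\OO[2Y]}=\sum_RF_cG .
\]
Here $G=\E_{i\le J}G_i$, and $G_i$ is a suitable $\bmu_i$-test function supported in $R$.

\emph{Approximating $G$.} Suppose that $|f|\le1$ is supported in $R$ and $\sum fG\ge\eps|R|$. Apply Proposition \ref{prop:conc} with $\ell=m_0$ and a random index $i\le J$. An index is repeated within some $\bu_k$ with probability $O(1/J)$. So if $J$ is large in terms of $\eps$, there is an outcome with cut norm $\gg_\eps|R|$ in which each $\bu_k$ is a basis of $K_0v_{j(k)}$.

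Let $\boldsymbol\omega$ be an integral basis of $K_0$, and put $\brho=(\mu(\boldsymbol\omega v_{j(k)},C_JT))_{k\le s'}$ with $C_J$ large. By (C2), $\|f\|_{\brho,\OO}\gg_\eps|R|$. Thus every $1$-bounded $f$ supported in $R$ satisfies
\[
\sum fG\le\eps|R|+C_\eps\max_D\sum fD,
\]
where $D$ ranges over the $\brho$-test functions. By the minimax theorem, one such $D$ has $\sum_R|G-C_\eps D|\le\eps|R|$. Choose a polynomial $P$ within $\eps$ of $x\mapsto\max(-1,\min(1,C_\eps x))$ on $[-1,1]$, and put $G^*=P(D)$. Since $|G|\le1$,
\begin{equation}\label{eq:L2}
\sum_R(G-G^*)^2\le6\eps|R| .
\end{equation}

\emph{Products of test functions.} By definition, the product of a $\bmu$-test function and a $\bmu'$-test function is a test function for the combined list $(\bmu,\bmu')$. Let $\brho^-$ be $\brho$ with its lengths reduced to $T/\LL$. Each member of $\brho$ is invariant up to $o(1)$ in total variation under the shifts in the corresponding member of $\brho^-$. So, if $D$ is built from functions $g_j$ and $h'$ lies in the support of $\brho^-$, then
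\[
D(x+\Sigma h')=\E_{h\sim\brho}\prod_jg_j(x-\Sigma h,h+h')+o(1).
\]
The $j$th factor does not depend on $h'_j$. This property survives products and convex combinations. Hence every fixed power of $D$ is uniformly within $o(1)$ of a $\brho^-$-test function.

Consequently, up to $o(1)$, $G^*$ is a linear combination of $\brho^-$-test functions, and $(G-G^*)^2$ is a linear combination of test functions for the lists $(\bmu_i,\bmu_{i'},\brho^-)$. In both cases the coefficients have total size $O_\eps(1)$.

\emph{Conclusion.} Take the majorant with $k=2^{2s+s'}$, which does not depend on $\eps$. By \eqref{eq:LF}, the sum of $\nu_c+1$ within $O_\eps(T)$ of the boundary of $R$ is $o(|R|)$. So restricting test functions to $R$ is harmless. Lemma \ref{lem:half} gives $\sum_RF_cG^*=o(|R|)$. By \eqref{eq:nu} and \eqref{eq:L2}, $\sum_R\nu_c(G-G^*)^2\ll\eps|R|$. Since $|F_c|\le C_k\nu_c+1$, Cauchy--Schwarz gives $\sum_RF_c(G-G^*)\ll\eps^{1/2}|R|$.
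\end{proof}

\subsection{Almost invariance of the region}

Let $\RR_\R\subset K\otimes\R$ be defined by the same inequalities as $\RR$.

\begin{lemma}\label{lem:Folner}
Fix $C$ and a unit $u$. The points within $CN$ of the boundary of $\RR_\R$, or of the symmetric difference of $u\RR_\R$ and $\RR_\R$, have volume $o(\vol\RR_\R)$.
\end{lemma}

\begin{proof}
Let $\rho$ be the unit rank and $L=\log(X/N^n)\to\infty$. Integrating in logarithmic coordinates gives, for fixed $a,D>0$,
\[
\vol\{\Nm(x)\le aX,\ \min_\sigma|\sigma(x)|\ge DN\}\sim c_K\,aXL^\rho
\]
with a constant $c_K>0$. Every point in question has $\prod_\sigma\max(|\sigma(x)|,N)\ll X$. Among such points, those with $\min|\sigma(x)|<DN$ have volume $O_D(XL^{\rho-1})$ if $\rho\ge1$, and $O_D(N^n)$ if $\rho=0$. For large $D$, the other points in question satisfy $\Nm(x)=(1+O(1/D))X$. They have volume $O(XL^\rho/D)$. Let $D\to\infty$.
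\end{proof}

Since $W=o(N)$, covering by cubes of side $N$ shows that these exceptional sets have $o(|\RR|)$ lattice points and $\Lambda^\flat$-mass $o(|\RR|)$. It also gives $\sum_\RR\Lambda^\flat\ll|\RR|$. By \eqref{eq:X}, all elements of $\RR$ have size $\lesssim N$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The functions $F$ and $\Lambda^\flat$ are invariant under units, so $e_{u\bv}(ux)=e_\bv(x)$. With $J$ from Proposition \ref{prop:units}, Lemma \ref{lem:Folner} gives
\begin{align*}
\sum_\RR\Lambda^\flat e_\bv
&=\E_{i\le J}\sum_{u_i\RR}\Lambda^\flat e_{u_i\bv}\\
&=\sum_{c\in\RR}\Lambda^\flat(c)\,\E_{i\le J}\,\E_{x\in\OO[Y]}\,e_{u_i\bv}(c+Wx)+o(|\RR|)
\ll\eps^{1/2}|\RR| .
\end{align*}
As $\eps$ is arbitrary, the left side is $o(|\RR|)$. This applies to each $\bv(i)$, because $m(\Psi)\ge1$. By Lemma \ref{lem:Folner} again,
\[
\E_{c\in\RR}\sum_{i=1}^t\ \sum_{x\in c+\OO[CN]}\Lambda^\flat(x)e_{\bv(i)}(x)=o(N^n).
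\]
Markov's inequality gives a set $\RR'$ of relative size $1-o(1)$ on which the inner double sum is uniformly $o(N^n)$. Proposition \ref{prop:count} applies whenever all constant terms lie in $\RR'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Take $\psi_i(x,r)=c+x+rv_i$ and $\Omega=[-N,N]^n\times(0,N]$. The kernels are distinct, and $\mathfrak S$ does not depend on $c$. It is positive, since $c+x\equiv1$, $r\equiv0\pmod p$ contributes to every $\beta_p$.

The sum over $\Omega$ is $(\mathfrak S+o(1))|\OO[N]|N$ for $c\in\RR'$. By \eqref{eq:LF} it is $O(N^{n+1})$ for every $c$ of size $\lesssim N$. Sum over $c\in\RR$ and divide by $|\OO[N]|$. The result is $(\mathfrak S+o(1))|\RR|N$. It differs from the required sum only through base points within $O(N)$ of the boundary of $\RR_\R$. By Lemma \ref{lem:Folner} and the same upper bound, these contribute $o(|\RR|N)$.
\end{proof}

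\end{document}
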